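\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\title[Recovery from one electromagnetic plane wave]{Recovery of an embedded obstacle and the surrounding medium from one electromagnetic plane wave in the presence of a conducting tip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a perfectly conducting obstacle and of the inhomogeneous medium around it from the far field of a single plane wave, measured on an interval of frequencies. We show that one conical point on the surface of a conducting material makes this three-dimensional problem uniquely solvable. For a conducting body with a homogeneous skin and an exposed conical point, one elliptically polarised wave from almost any direction determines the shape, the obstacle, and both the permittivity and the conductivity inside. The same holds for every smooth lossless medium and the obstacle in it, once a known conducting tip, however small, is placed beside them. The unknown coefficients need not be small, analytic, generic or non-trapping. The proof uses the branch points that the tip creates at complex frequencies to pass from one incident wave to complete static data.
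\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the identification of an impenetrable obstacle, and of the medium in which it is buried, from a single electromagnetic plane wave. The data depend on three variables, as does the medium, so the problem is formally determined. We begin with the model.

The permeability is $1$ everywhere, and the permittivity of vacuum is $1$. Two constants $\epsilon_*,\sigma_*>0$ are fixed throughout. A \emph{scatterer} $S=(B,D,\epsilon,\sigma)$ consists of the following.
\begin{itemize}
\item The obstacle $B\subset\R^3$ is a smooth bounded open set, possibly empty, whose exterior is connected and simply connected.
\item The conducting region $D$ is empty or a bounded Lipschitz domain with connected exterior, and $\p D\cap\ov B=\emptyset$.
\item The permittivity $\epsilon>0$ and the conductivity $\sigma$ are smooth up to the boundary in $D\setminus\ov B$ and in $\R^3\setminus\ov{D\cup B}$. Outside $D$ we have $\sigma=0$, and $\epsilon=1$ near $\p D$ and near infinity. In $D$ we have $(\epsilon,\sigma)=(\epsilon_*,\sigma_*)$ near $\p D$, and $\sigma/\epsilon\ge\sigma_*/\epsilon_*$.
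\end{itemize}
We call $S$ a \emph{conducting body} if $D\ne\emptyset$, $\ov B\subset D$ and $\epsilon=1$ outside $D$. We call $S$ \emph{pointed}, with angle $\alpha\in(0,\pi/2)$, if in suitable Cartesian coordinates $D$ coincides near the origin with the cone $C_\alpha=\{x_3>|x|\cos\alpha\}$, the rest of $\p D$ is smooth, and
\begin{equation}\label{exposed}
\ov B\cup\ov D\cup\supp(\epsilon-1)\subset\{x_3>0\}\cup\{0\}.
\end{equation}

The incident wave is $E^i=pe^{i\omega d\cdot x}$, where $d\in\mathbb S^2$, $p\in\C^3\setminus\{0\}$ and $p\cdot d=0$. The polarisation $p$ is \emph{elliptic} if $p$ and $\ov p$ are linearly independent; this includes circular polarisation. The total field solves
\begin{equation}\label{maxwell}
\nabla\times E=i\omega H,\quad \nabla\times H=-i\omega\gamma E\quad\text{in }\R^3\setminus\ov B,\qquad \gamma:=\epsilon+i\sigma/\omega,
\end{equation}
with $\nu\times E=0$ on $\p B$ and the Silver--M\"uller condition for $E-E^i$. We write $E^\infty(\hat x,\omega;d,p)$ for its far-field pattern \cite{CK}. The inverse problem is to find $S$ from $E^\infty$ for one pair $(d,p)$, all $\hat x\in\mathbb S^2$, and all $\omega$ in an open interval $I\subset\R_+$.

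When all incident directions are available, a smooth permittivity is determined at one frequency \cite{CP}. The closely related Calder\'on problem with local data has recently been solved for smooth coefficients \cite{OAI,CFKU,FK}. Much less is known for one direction. Following the acoustic work \cite{LL}, Deng, Liu and Liu \cite{DLL} used low frequency expansions to recover the obstacle, and recovered the permittivity when it is a constant on a known domain. For the Schr\"odinger equation, uniqueness from one direction is known for generic potentials \cite{St} and under symmetry assumptions, while two opposite directions suffice for all smooth compactly supported potentials \cite{RS}. For sound speeds close to a constant, see \cite{MPS}. We know of no earlier theorem in which one plane wave determines a large, non-analytic, non-generic permittivity in three dimensions.

We prove two such theorems, for all angles $\alpha$ outside a fixed countable set, for every elliptic polarisation, and for almost every $d$. First, a pointed conducting body is determined among all conducting bodies (Theorem~\ref{T:body}). Thus one wave recovers two shapes and two functions of three variables. Second, in the lossless setting of \cite{DLL}, the obstacle and \emph{every} smooth permittivity are determined once a known homogeneous conducting tip is placed near them (Theorem~\ref{T:probe}). The tip is essential to our method. We do not settle the lossless problem without it.

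The argument runs as follows. The contrast at the tip depends on $\omega$. On an interval of imaginary frequencies it is negative, and the tip carries oscillating singularities of infinite energy. Each azimuthal order of these singularities gives a branch point of the field $E$. If two media have the same data, their difference yields sources orthogonal to $E$ that do not branch there. Going around the branch points one at a time shows that the field of such a source has no singularity of non-integer degree at the tip. Its static limit must then vanish, and we are left with a Calder\'on problem with full data.

The oscillating singularities are known from the forward problem \cite{HP,BCR}, and we use the functional setting of \cite{BCR}. Analytic dependence on the contrast was used in \cite{AT} to identify a homogeneous inclusion. Corners have been used to recover shapes from one wave, beginning with \cite{BPS}, and known reference objects are familiar from phaseless scattering \cite{ZG}. In \cite{HLO} many experiments are encoded in one specially designed source, whereas our source is an ordinary plane wave. Lemma~\ref{L:rank} borrows the complex exponentials of the enclosure method \cite{Ik}. The final static step rests on the local uniqueness argument of Feizmohammadi and Krupchyk \cite{FK}.

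Section 2 collects the potential operators and the singular exponents of the cone. Section 3 treats the forward problem at low frequency, and Section 4 continues it to complex frequencies. The recovery theorems are proved in Section 5.

\section{Preliminaries on potential operators and singular exponents}

\subsection{Function spaces}
Let $M$ be the complement of $\ov B$ in a large ball containing the scatterer and all sources, and let $r=|x|$. All pairings are bilinear. For $|\beta|<1/2$, let $L^2_\beta$ be the $L^2$ space with weight $\min(r,1)^{-2\beta}$. Let $X_\beta$ consist of the functions $\phi$ on $\R^3$ that are constant on each component of $B$ and satisfy $\nabla\phi,\ \phi/r\in L^2_\beta$. We use $\beta\neq0$ only for pointed scatterers. Put $X=X_0$, and let $X^D$ be the subspace of functions constant on $D$. By Hardy's inequality, $X$ is normed by $\|\nabla\phi\|_{L^2}$, and $H^1(M)$ embeds compactly in $L^2_\beta(M)$. Meromorphic operator families will have principal parts of finite rank, so the meromorphic Fredholm theorem applies to them.

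\subsection{Volume and surface potentials}
Let $\mc V^\omega$ be the volume potential, and $\mc A^\omega$ the vector single layer potential on $\p B$, with kernel $e^{i\omega|x-y|}/(4\pi|x-y|)$. Write $\frac12+\mc M^\omega$ for the exterior trace of $\nu\times\nabla\times\mc A^\omega$. The operator $\mc M^\omega$ is compact on $H^{-1/2}(\mathrm{div},\p B)$ and entire in $\omega$. Since $\p B$ has genus zero, $\frac12+\mc M^0$ is invertible \cite[Chapter 5]{CK83}. As in \cite{DLL}, put
\[
\mc R^\omega U=U-\nabla\times\mc A^\omega(\tfrac12+\mc M^\omega)^{-1}[\nu\times U],\qquad
\mc G(\omega)=\mc R^\omega(\omega^2+\nabla\nabla\cdot)\mc V^\omega .
\]
Then $E^B:=\mc R^\omega E^i$ is the total field of the obstacle alone. The field $U=\mc G(\omega)P$ is the outgoing solution of $\nabla\times\nabla\times U-\omega^2U=\omega^2P$ with $\nu\times U=0$ on $\p B$. By \cite[Lemma 3.2]{DLL} and its proof, $\mc G(0)P=\nabla\phi$, where
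\begin{equation}\label{G0}
\phi\in X,\qquad \int(\nabla\phi+P)\cdot\nabla\psi=0\quad(\psi\in X).
\end{equation}

\begin{lem}\label{L:C}
For $0\le\delta<1/4$, the family $\mc C(\omega)=\omega^{-2}(\mc G(\omega)-\mc G(0)):L^2_{-\delta}(M)\to H^1(M)$ is meromorphic in $\C$ and holomorphic at $0$. It is symmetric, and its values are divergence free.
\end{lem}

\begin{proof}
The term of the kernel that is linear in $\omega$ is constant, so differentiation removes it. Hence $\mc G(\omega)-\mc G(0)=O(\omega^2)$ as a map from $L^2$ to $H(\mathrm{curl})$. Meromorphy follows from that of $(\frac12+\mc M^\omega)^{-1}$. Since $\nabla\cdot\mc G(\omega)P=-\nabla\cdot P$ for every $\omega$, the field $\mc CP$ is divergence free. It has zero tangential trace, so it lies in $H^1$. Near the origin $L^2_{-\delta}\subset L^{3/2}$, and the kernel of $\nabla\mc C$ is $O(|x-y|^{-2})$ there. This gives the case $\delta>0$. Symmetry is reciprocity for $\omega>0$, continued analytically.
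\end{proof}

\subsection{Singular exponents of the cone}
Let $(r,\theta,\varphi)$ be spherical coordinates, so that $C_\alpha=\{\theta<\alpha\}$. For integers $m\ge0$ and $w\in\C$, let $y=y_m(\theta;w)$ solve
\begin{equation}\label{legendre}
y''+\cot\theta\,y'=(m^2\sin^{-2}\theta+w)y,\qquad y\sim\theta^m\quad(\theta\to0).
\end{equation}
Set
\[
N_-=\frac{y'(\alpha)}{y(\alpha)},\qquad N_+=\frac{y'(\pi-\alpha)}{y(\pi-\alpha)},\qquad \rho_m(w)=\frac{N_+}{N_-}.
\]
A dot denotes $\p_w$. By Green's identity, $N_\pm>0$ for $w>0$. For non-real $w$, neither $y$ nor $y'$ vanishes, and $\Im N_\pm$ has the sign of $\Im w$.

Suppose that $\gamma=\kappa$ in $C_\alpha$ and $\gamma=1$ outside, and let $w=-s(s+1)$. The equation $\nabla\cdot\gamma\nabla u=0$ has a solution $r^sY(\theta)e^{\pm im\varphi}\ne0$ exactly when
\begin{equation}\label{det}
\kappa\,y'(\alpha)y(\pi-\alpha)+y(\alpha)y'(\pi-\alpha)=0 .
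\end{equation}
We then call $s$ an \emph{exponent of order $m$}. If both products in \eqref{det} vanish, then $y(\theta)$ and $y(\pi-\theta)$ are linearly dependent. They give a spherical harmonic, and so $s\in\mathbb Z$. Otherwise \eqref{det} reads
\[
\kappa=K_m(s):=-\rho_m(-s(s+1)).
\]
For $w\notin(-\infty,0]$ we normalise $Y(\alpha)=1$. The \emph{critical line} $\Lambda=\{\Re s=-1/2\}$ corresponds to $w\ge1/4$.

\begin{lem}\label{L:rho}
\begin{enumerate}
\item For $w>0$ we have $1<\rho_{m+1}(w)<\rho_m(w)$. Moreover, $\rho_m(w)\to1$ as $m+w\to\infty$.
\item On $(0,\infty)$ we have $\dot\rho_0<0$. For $m\ge1$, the function $\rho_m$ has exactly one critical point there, a nondegenerate maximum.
\item There is a countable set $\mc E$ with the following properties for $\alpha\notin\mc E$. No number $\rho_m(1/4)$ is a critical value of any $\rho_{m'}|_{[1/4,\infty)}$. If $w=-l(l+1)$ with an integer $l\ge0$, then $y_m(\pi-\alpha)\ne0$, and $y_m'(\alpha)\neq0$ unless $l=m=0$.
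\end{enumerate}
\end{lem}

\begin{proof}
(1) In the variable $\xi=\log\tan(\theta/2)$, equation \eqref{legendre} becomes $y_{\xi\xi}=Q_my$ with $Q_m=m^2+w\sech^2\xi$. Put $n=y_\xi/y$ and $a=\log\cot(\alpha/2)>0$. Then $\rho_m=n(a)/n(-a)$, and
\begin{equation}\label{var}
n(\xi)=\min\Big\{\int_{-\infty}^\xi(u_\xi^2+Q_mu^2):\ u(\xi)=1\Big\}.
\end{equation}
Since $|\p_\xi Q_m|\le2Q_m$, rescaling \eqref{var} shows that $n(\pm a)/\sqrt{Q_m(a)}\to1$ as $m+w\to\infty$.

Let $G_m(\xi)=1/(n(\xi)+n(-\xi))$, which decreases with $m$ by \eqref{var}, and let $\lambda_m=\p_\xi G_m$. The Riccati equation for $n$ gives $\lambda_m(a)=(\rho_m-1)/(\rho_m+1)$, $|\lambda_m|<1$ and $\lambda_m(0)=0$. As $G_m$ is a constant multiple of $y(\xi)y(-\xi)$,
\[
-\lambda_m''+4Q_m\lambda_m=-2Q_m'G_m>0\qquad(\xi>0).
\]
A bounded function with $u(0)=0$ and $-u''+4Q_mu>0$ is positive on $(0,\infty)$. Indeed, it is strictly concave wherever it is nonpositive. Applying this first to $\lambda_m$ and then to $\lambda_m-\lambda_{m+1}$ proves (1).

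(2) Let $m\ge1$. The function $v=y\sqrt{\sin\theta}$ solves $v''=(U+w-\frac14)v$ with $U=(m^2-\frac14)\sin^{-2}\theta$. Put
\[
v_-(t)=\frac{v(\alpha-t)}{v(\alpha)},\qquad v_+(t)=\frac{v(\pi-\alpha-t)}{v(\pi-\alpha)}\qquad(t\ge0),
\]
each extended by zero beyond its zero. We have $U(\pi-\alpha-t)<U(\alpha-t)$ for $0<t<\alpha$. Hence the Wronskian $v_+'v_--v_+v_-'$ decreases to $0$ at $t=\alpha$, and $v_+/v_-$ is strictly increasing. Therefore
\[
h_\pm(t):=v_\pm(t)^{-2}\int_t^\infty v_\pm^2\quad\text{satisfy}\quad h_+>h_-\ \text{ on }[0,\alpha).
\]
Green's identity gives $\p_w(-v_\pm'/v_\pm)=h_\pm$. Consequently
\[
\dot N_\pm=\int v_\pm^2,\qquad \dot N_+>\dot N_-,\qquad
\frac{\ddot N_\pm}{\dot N_\pm}=-2\,\frac{\int v_\pm^2L_\pm}{\int v_\pm^2},\qquad L_\pm(t)=\int_0^th_\pm .
\]
Now $L_+>L_-$, and both $L_+$ and $v_+/v_-$ increase. Thus $\ddot N_+/\dot N_+<\ddot N_-/\dot N_-$. At a critical point of $\rho_m$ we have $\dot N_+=\rho_m\dot N_-$, and so $N_-\ddot\rho_m=\ddot N_+-\rho_m\ddot N_-<0$. There is therefore at most one critical point. One exists because $\rho_m(0)=\rho_m(\infty)=1$.

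For $m=0$, the derivative $y_0'$ solves \eqref{legendre} with $m=1$. With $N_\pm$ taken for $m=1$, this gives
\[
\rho_0=\frac{N_-+\cot\alpha}{N_+-\cot\alpha},
\]
where the denominator is positive. Since $\rho_0>1$ and $\dot N_+>\dot N_->0$, we obtain $\dot\rho_0<0$.

(3) By (2), the critical value of $\rho_{m'}$, $m'\ge1$, is a real analytic function of $a\in(0,\infty)$. We claim that it increases with $a$. Keep $x=w\sech^2a$ fixed. For $t>0$,
\[
Q_{m'}(\pm a-t)=m'^2+x(\cosh t\mp\tanh a\,\sinh t)^{-2}.
\]
By \eqref{var}, $n(a)$ increases and $n(-a)$ decreases with $a$, which proves the claim. For $m\geq1$, on the other hand, $\rho_m(1/4)\to1$ as $a\to\infty$, because $n(\pm a)\to m$. The two analytic functions of $a$ are thus distinct, and they agree on at most a countable set. For $m=0$ we have $\rho_0(1/4)>\rho_{m'}(w)$ whenever $m'\ge1$ and $w\ge1/4$. The last requirement excludes only the zeros of countably many nonzero analytic functions of $\alpha$.
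\end{proof}

From now on, pointed scatterers have $\alpha\notin\mc E$. We write
\[
\kappa_m=-\rho_m(1/4),\qquad e_m=\max_{w\ge1/4}\rho_m(w),\qquad \mc Z=\{\kappa_m,-e_m:\ m\ge0\}.
\]
The \emph{thresholds} $\kappa_m$ are distinct, and $e_m$ decreases strictly to $1$. Exponents of order $m$ lie on $\Lambda$ exactly when $\kappa\in[-e_m,-1)$.

\section{Integral representation and low frequency expansion}

We treat plane waves and sources together. For $F\in L^2(M)$, the \emph{field generated by $F$} is the outgoing solution of
\[
\nabla\times\nabla\times V-\omega^2\gamma V=\omega^2\gamma F,\qquad \nu\times V=0\ \text{ on }\p B .
\]
Both $E$ and $V$ solve $U=A^0+\mc G(\omega)[(\gamma-1)U+\gamma F]$, with $(A^0,F)=(E^B,0)$ for $E$ and $A^0=0$ for $V$. Define $\langle\mc L\phi,\psi\rangle=\int\gamma\nabla\phi\cdot\nabla\psi$. By \eqref{G0}, this equation is equivalent to $U=A+\nabla\phi$, where
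\begin{equation}\label{system}
\begin{aligned}
\langle\mc L\phi,\psi\rangle&=-\int\big((\gamma-1)A+\gamma F\big)\cdot\nabla\psi\qquad(\psi\in X),\\
A&=A^0+\omega^2\mc C(\omega)\big[(\gamma-1)(A+\nabla\phi)+\gamma F\big].
\end{aligned}
\end{equation}
Whenever $\mc L$ is invertible, eliminating $\phi$ leaves an equation $(I-\mc K)A=\cdots$ on $L^2(M)$ with $\mc K$ compact.

\begin{lem}\label{L:low}
For every scatterer, the solution operator of \eqref{system} is meromorphic in the union of $\{\Re\omega\ne0\}$ and a disc about $0$. It is holomorphic at $0$, and the following hold.
\begin{enumerate}
\item If $F$ is holomorphic at $\omega=0$, then $V|_{\omega=0}=\nabla v$, where $v\in X$ and
\begin{equation}\label{static}
\int\sigma(\nabla v+F|_{\omega=0})\cdot\nabla\psi=0\ \ (\psi\in X),\qquad
\int\epsilon(\nabla v+F|_{\omega=0})\cdot\nabla\psi=0\ \ (\psi\in X^D).
\end{equation}
\item $E|_{\omega=0}=\nabla u$, where $u$ is constant on $D$, the function $u-p\cdot x$ decays, and $\int\epsilon\nabla u\cdot\nabla\psi=0$ for compactly supported $\psi\in X^D$.
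\item $H|_{\omega=0}=\nabla h$, where $h$ is harmonic outside $\ov B$, $\p_\nu h=0$ on $\p B$, and $\nabla h\to d\times p$ at infinity.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Re\omega\neq0$, the values of $\gamma$ lie in a sector of opening less than $\pi$, so $\mc L:X\to X'$ is invertible. Near $\omega=0$ put $z=-i\omega$, so that $\mc L=\mc L^\epsilon+z^{-1}\mc L^\sigma$. Split $X$ into $X^D$ and its $\epsilon$-orthogonal complement. The form $\mc L^\sigma$ vanishes on $X^D$, and it is coercive on the complement by the extension theorem for $D$. Hence
\[
\mc L^{-1}=\operatorname{diag}\big((\mc L^\epsilon)^{-1},\ z(\mc L^\sigma+z\mc L^\epsilon)^{-1}\big).
\]
The terms containing $z^{-1}\sigma$ on the right of the first equation in \eqref{system} vanish on $X^D$. Thus $\phi$ is obtained from $(A,F)$ by an operator holomorphic at $0$. Since $\omega^2\gamma=O(\omega)$, we get $\mc K=O(\omega)$ and $A=A^0+O(\omega)$. This proves the first assertions.

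Multiply the first equation of \eqref{system} by $z$, or test it with $\psi\in X^D$, and let $\omega\to0$. This gives (1). It also gives (2), because $E^B|_{\omega=0}$ is the electrostatic field of the uncharged conductor $B$.

By (2), $(\gamma-1)E$ is bounded as $\omega\to0$. Hence $A=E^B+O(\omega^2)$ in $H^1$, and $H|_{\omega=0}$ is the same as for the obstacle alone. That field is curl free, divergence free and tangent to $\p B$, and it tends to $d\times p$. It is a gradient because the exterior of $B$ is simply connected.
\end{proof}

\section{Continuation to complex frequencies}

We use the contrast $\kappa=\epsilon_*+i\sigma_*/\omega$ as a coordinate on the frequency sphere, so that $\omega=0$ corresponds to $\kappa=\infty$. Put
\[
\mc D=(\C\cup\{\infty\})\setminus([0,\epsilon_*]\cup\{-1\}).
\]
For finite $\kappa\in\mc D$, the coefficient $\gamma=\epsilon+(\kappa-\epsilon_*)\sigma/\sigma_*$ does not vanish, because $\sigma/\epsilon\ge\sigma_*/\epsilon_*$ in $D$. The transmission conditions on the smooth part of $\p D$ satisfy the Shapiro--Lopatinskii condition, because $\kappa\ne-1$. Thus $\mc L:X\to X'$ is Fredholm if $D$ is smooth or empty.

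For a pointed scatterer, fix a radial cut-off $\chi$ equal to $1$ near the origin. We take its support in a ball where the medium is exactly conical and $F=0$. A \emph{singular function} is $\chi r^sY(\theta)e^{im\varphi}$, where $m\in\mathbb Z$ and $s$ is an exponent of order $|m|$. We use the following standard results of Kondrat'ev's theory \cite{Ko,KMR}; see \cite{BCR} for negative $\kappa$. Each vertical strip contains finitely many exponents, and:
\begin{itemize}
\item[(K1)] $\mc L:X_\beta\to X_{-\beta}'$ is Fredholm if no exponent has real part $\beta-1/2$.
\item[(K2)] Suppose that this condition holds for $\beta=0$ and for $\beta=\delta>0$, and that the exponents between the two lines are simple in each order. If $\phi\in X$ and $\mc L\phi\in X_{-\delta}'$, then $\phi$ is the sum of an element of $X_\delta$ and a combination of the singular functions with these exponents.
\end{itemize}

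We now describe the exponents near a point $\kappa^0\in[-e_0,-1)$ that is either a threshold or not in $\mc Z$. If $\kappa^0\notin\mc Z$, we use the local parameter $t=\kappa-\kappa^0$. If $\kappa^0=\kappa_m$, we define $t$ by $\kappa=K_m(-\frac12+t)$. By Lemma~\ref{L:rho}(3), $\kappa-\kappa_m$ is then a nonzero multiple of $t^2$ to leading order, and $\kappa$ is even in $t$. The numbers $-\frac12\pm t$ are exponents of order $m$.

By Lemma~\ref{L:rho}, every other exponent on $\Lambda$ at $\kappa^0$ is a noncritical point of its function $K_{m'}$. It therefore depends holomorphically on $\kappa$, and it crosses $\Lambda$ when $\kappa$ crosses the real axis.

Choose a sign. Let $\mc Q$ be the set of small $t$ for which $\Im\kappa$ has this sign, with the further condition $\Re t>0$ at a threshold. Among the exponents that lie on $\Lambda$ at $t=0$, we \emph{select} those lying to the right of $\Lambda$ for $t\in\mc Q$. Let $\psi_j(t)$ be their singular functions. Choose $\delta\in(0,1/4)$ so that, for small $t$, the strip $|\Re s+\frac12|\le\delta$ contains only exponents that lie on $\Lambda$ at $t=0$.

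\begin{lem}\label{L:cont}
The solution operator of \eqref{system} is meromorphic on $\mc D$ if $D$ is smooth or empty. If $S$ is pointed, it is meromorphic on $\mc D\setminus[-e_0,-1]$. In the latter case the solution also continues from $\mc Q$ to a meromorphic function of $t$ near $0$. The continuation solves \eqref{system} with $\psi\in X_{-\delta}$, and it satisfies $A\in H^1(M)$ and $\phi-\sum_jc_j\psi_j(t)\in X_\delta$ with meromorphic coefficients $c_j$.
\end{lem}

\begin{proof}
On each of the two connected sets named, $\mc L$ is Fredholm, by (K1) in the pointed case. Lemma~\ref{L:low} and the Fredholm theorem, applied first to $\mc L$ and then to $I-\mc K$, give the first two assertions.

The distribution $\mc L\psi_j$ is supported away from the origin. By (K1),
\[
X_\delta\times\C^N\ni(\phi',c)\longmapsto\mc L\Big(\phi'+\sum_jc_j\psi_j(t)\Big)\in X_{-\delta}'
\]
is a holomorphic Fredholm family. For $t\in\mc Q$ it is bijective, by (K2) and the invertibility of $\mc L$ on $X$. Its inverse is therefore meromorphic. Thus $A\mapsto\nabla\phi$ continues as a map $L^2_\delta\to L^2_{-\delta}$. By Lemma~\ref{L:C}, $\mc K$ continues as a compact operator on $L^2_\delta(M)$. For $t\in\mc Q$ outside a discrete set, $I-\mc K$ is injective on $L^2(M)$, hence on $L^2_\delta(M)$. The Fredholm theorem applies once more.
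\end{proof}

Put $q(\phi,\phi')=\langle\mc L\phi,\phi'\rangle-\langle\mc L\phi',\phi\rangle$. For sums of singular functions and elements of $X_\delta$, this form depends only on the singular parts. For two singular functions, Green's formula on $\{r>r_0\}$ gives
\[
q=(s-s')\,r_0^{s+s'+1}\int_{\mathbb S^2}\gamma YY'e^{i(m+m')\varphi}\qquad\text{for all small }r_0 .
\]
Hence $q=0$ unless $s+s'=-1$ and $m+m'=0$. In that case
\begin{equation}\label{pair}
q=(2s+1)b,\qquad b=\int_{\mathbb S^2}\gamma Y^2=2\pi\sin\alpha\,(\kappa\dot N_-+\dot N_+)=2\pi\sin\alpha\,N_-\dot\rho_{|m|}.
\end{equation}
For all exponents considered in Lemma~\ref{L:cont}, $b\neq0$.

Let $-\frac12<\Re s<0$, $\Im s\ne0$, $\kappa=K_{|m|}(s)$ and $\psi^*=\chi r^{-1-s}Ye^{-im\varphi}$. For a solution $U=A+\nabla\phi$ of \eqref{system} with $\phi\in X$, define
\begin{equation}\label{ell}
\ell_{m,s}(U)=q(\phi,\psi^*)=-\int(\gamma-1)A\cdot\nabla\psi^*+\int\phi\,\nabla\cdot(\gamma\nabla\psi^*).
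\end{equation}
The first integral converges by Hardy's inequality. If $s$ is a selected exponent and $t\in\mc Q$, then $\ell_{m,s}(U)$ is $(2s+1)b$ times the corresponding coefficient $c_j$.

The next lemma shows that a plane wave excites every order.

\begin{lem}\label{L:rank}
Let $S$ be pointed and $m\ge0$. Fix $s$ as above such that $\kappa=K_m(s)$ is non-real and is not a pole of $\mc R^\omega$, $\mc C$ or $(I-\mc K)^{-1}$. Then the following holds for almost every $d\in\mathbb S^2$. If $m\ge1$, the map $p\mapsto(\ell_{m,s}(E),\ell_{-m,s}(E))$ is a bijection from $d^\perp$ to $\C^2$. If $m=0$, the map $p\mapsto\ell_{0,s}(E)$ is nonzero.
\end{lem}

\begin{proof}
We have $\ell_{\pm m,s}(E)=a_\pm(d)\cdot p$ with entire functions $a_\pm$. The conditions are $(a_+\times a_-)\cdot d\ne0$ and $a_+\times d\neq0$, respectively. By analyticity, it suffices to verify them at one point of the complex sphere $\{d\cdot d=1\}$. For large $\tau$, take
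\[
i\omega d=\big(i\sqrt{\tau^2+\omega^2},0,-\tau\big),\qquad p_1=\big(i,0,-\sqrt{1+\omega^2/\tau^2}\big),\qquad p_2=(0,1,0).
\]
Then $|E^i|\le Ce^{-\tau x_3}$ on $M$. By \eqref{exposed}, $\|(\gamma-1)E^i\|_{L^2}=O(\tau^{-3/2})$, and $E^B-E^i$ is exponentially small. Hence \eqref{system} gives
\[
\|A-E^i\|_{H^1(M)}+\|\phi\|_X=O(\tau^{-3/2}).
\]
We insert this in \eqref{ell}, rescale $x$ by $\tau$, and apply the divergence theorem in $C_\alpha$. Since $\Re s>-1/2$, the remainder is negligible, and
\[
\lim_{\tau\to\infty}\tau^{1-s}\ell_{\pm m,s}(E)=(1-\kappa)\,\Gamma(1-s)\sin\alpha\int_0^{2\pi}(p^0\cdot\nu)\,L^{s-1}e^{\mp im\varphi}\,d\varphi\,\Big|_{\theta=\alpha}.
\]
Here $p^0$ is the limit of $p$, $\nu$ is the outer normal of the cone, and $L=\cos\theta-i\sin\theta\cos\varphi$.

The function $(rL)^s=(x_3-ix_1)^s$ is harmonic for $x_3>0$. Therefore $k(\theta)=\int_0^{2\pi}L^se^{\mp im\varphi}d\varphi$ is a multiple of $y_m$. The multiple is $2\pi\binom sm(-i/2)^m\neq0$, for either sign. On the cone,
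\[
p_1^0\cdot\nu=-\p_\theta L,\qquad p_2^0\cdot\nu=-i\cot\alpha\,\p_\varphi L .
\]
The last integral in the limit thus equals $-k'(\alpha)/s$ for $p_1$, and $\pm m\cot\alpha\,k(\alpha)/s$ for $p_2$. Both $k(\alpha)$ and $k'(\alpha)$ are nonzero, because $w$ is not real. This proves both claims.
\end{proof}

For each $m\geq0$ and each of the two sectors $\mc Q$ at $\kappa_m$, fix one $s=-\frac12+t$ with $t\in\mc Q$ to which Lemma~\ref{L:rank} applies. Let $\mc N(S)\subset\mathbb S^2$ be the union of the resulting exceptional sets. It has measure zero. We come to the central result.

\begin{thm}\label{T:key}
Let $S$ be pointed and $d\notin\mc N(S)$. Let $F$ be a meromorphic $L^2(M)$-valued function on $\mc D$, holomorphic at $\omega=0$, that vanishes in a fixed neighbourhood of the origin. Suppose that
\begin{equation}\label{orth}
\int\gamma F\cdot E(\cdot,\omega;d,p)=0\qquad\text{for all }p\perp d\text{ and }\omega\in I .
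\end{equation}
Then the field $V$ generated by $F$ satisfies $V|_{\omega=0}=0$ near the origin.
\end{thm}

\begin{proof}
\emph{Step 1: the thresholds.} Fix $m\geq0$ and a sector $\mc Q$ at $\kappa_m$. Let $E(t)$ and $V(t)=A+\nabla\phi$ be the continuations given by Lemma~\ref{L:cont}. Identity \eqref{orth} continues to all small $t$, and $\gamma F$ is even in $t$. Hence
\[
\int\gamma F\cdot Z=0,\qquad Z:=E(t)-E(-t).
\]
The field $Z=A'+\nabla\phi'$ solves \eqref{system} with $A^0=0$ and no source. The symmetry of $\mc C$ gives
\[
\int(\gamma-1)(A\cdot\nabla\phi'-A'\cdot\nabla\phi)=\int\gamma F\cdot A'.
\]
Combined with the first equation of \eqref{system}, this yields $q(\phi',\phi)=\int\gamma F\cdot Z=0$.

The singular part of $\phi$ contains only selected exponents. That of $\phi'$ contains these and, in addition, the exponent $-\frac12-t$ of order $m$. No two selected exponents have sum identically $-1$, since all lie to the right of $\Lambda$ on $\mc Q$. Write $c_{\pm m}$ for the coefficients belonging to the threshold exponent. Then \eqref{pair} gives
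\[
c_m(V(t))\,c_{-m}(E(-t))+c_{-m}(V(t))\,c_m(E(-t))=0\qquad\text{for all }p\perp d,
\]
with a single term if $m=0$.

By Lemma~\ref{L:rank}, the map $p\mapsto(c_{\pm m}(E(t)))$ has full rank at one value of $t$. By meromorphy it has full rank outside a discrete set, and the same is true with $-t$ in place of $t$. Thus $c_{\pm m}(V(t))\equiv0$. Using both sectors, we conclude that
\begin{equation}\label{vanish}
\ell_{\pm m,s}(V)=0\qquad\text{for $s$ near $-\tfrac12$ with $\Re s>-\tfrac12$, $\Im s\ne0$.}
\end{equation}

\emph{Step 2: removal of the cut.} We show by induction that $V$ extends to a meromorphic solution of \eqref{system}, with $\phi\in X$, on
\[
\mc D_m=\mc D\setminus([-e_m,-1]\cup\mc Z).
\]
For $m=0$ this is Lemma~\ref{L:cont}. Assume it for all indices up to $m$, and consider the two connected sets
\[
\Sigma_m^\pm=\{-\tfrac12+\beta\pm i\eta:\ \eta>0,\ 0<\beta<\beta_m(\eta)\},
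\]
where $\beta_m>0$ is continuous and sufficiently small. By Lemma~\ref{L:rho}(2), $K_m$ is non-real on $\Sigma_m^\pm$, except possibly on an arc issuing from the nondegenerate critical point. On that arc $K_m<-e_m$. Hence $K_m$ maps $\Sigma_m^\pm$, less a discrete set, into $\mc D_m$. By \eqref{ell}, the functions $s\mapsto\ell_{\pm m,s}(V|_{\kappa=K_m(s)})$ are holomorphic on $\Sigma_m^+$ and $\Sigma_m^-$ outside a discrete set. They vanish identically by \eqref{vanish}. The same holds for all lower orders.

Now let $\kappa^0\in(-e_m,-e_{m+1})\setminus\mc Z$. Only orders at most $m$ have exponents on $\Lambda$ at $\kappa^0$. Thus all coefficients $c_j$ of the continuation of $V$ from $\Im\kappa>0$ vanish, and this continuation has $\phi\in X_\delta\subset X$. By uniqueness, it agrees with $V$ for $\Im\kappa<0$. This completes the induction.

It follows that $V$ is holomorphic on a domain $\mc D'\ni\infty$ obtained from $\mc D$ by removing a countable set.

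\emph{Step 3: the Mellin transform.} Near $\supp\chi$ we have
\[
-\Delta A=\omega^2\gamma(A+\nabla\phi),\qquad \nabla\cdot\gamma(A+\nabla\phi)=0 .
\]
These equations commute with rotations about the $x_3$-axis. Fix $m\in\mathbb Z$, and let $\phi_m$, $A_m$ be the components on which the rotation by an angle $\beta$ acts as $e^{im\beta}$. Put
\[
\hat u(s)=\int_0^\infty r^{-s-1}\chi\phi_m\,dr\in H^1(\mathbb S^2),\qquad
\hat a(s)=\int_0^\infty r^{-s}\chi A_m\,dr\in L^2(\mathbb S^2).
\]
Both are holomorphic on $\{\Re s<-1/2\}\times\mc D'$. With $\nabla_S$, $\operatorname{div}_S$, $\Delta_S$ acting on the sphere, they satisfy
\begin{equation}\label{mellin}
\begin{aligned}
(\Delta_S+s(s-1))\hat a(s)&=-\omega^2\gamma\big[\hat a(s-2)+((s-2)\hat x+\nabla_S)\hat u(s-2)\big]+g_1,\\
(\operatorname{div}_S\gamma\nabla_S+s(s+1)\gamma)\hat u(s)&=-\operatorname{div}_S(\gamma\hat a_{\tan}(s))-(s+1)\gamma\,\hat x\cdot\hat a(s)+g_2 .
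\end{aligned}
\end{equation}
The terms $g_1,g_2$ come from derivatives of $\chi$. They are entire in $s$ and holomorphic on $\mc D'$, except for a possible pole at $\kappa=\infty$.

The inverse of the first operator on the left has poles only at integers $s$. The second operator is inverted, on functions of order $m$, by a Green's function whose denominator is \eqref{det}, up to a power of $\kappa$. Let
\[
\Gamma=\{(s,K_{|m|}(s)):K_{|m|}(s)\in\mc D'\}.
\]
Iterating \eqref{mellin} continues $(\hat u,\hat a)$ meromorphically to $\C\times\mc D'$. Its polar set is a union of irreducible curves contained in the lines $\{s=l\}$, $l\in\mathbb Z$, the line $\{\kappa=\infty\}$, and the translates $\Gamma+2j$, $j\ge0$, in the variable $s$.

The curve $\Gamma$ is irreducible. Indeed, the signs of $N_\pm$ and $\Im N_\pm$ show that $K_{|m|}(s)\in[0,\epsilon_*]$ forces $s\in\R\setminus(-1,0)$. So $\Gamma$ is a graph over a connected open subset of $\C$. Both $\Gamma$ and $\{\kappa=\infty\}$ meet $\{\Re s<-1/2\}$, where there are no poles. Hence neither is polar.

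Suppose that $\Gamma+2j$ is polar, with $j\ge1$ minimal. Then $\Gamma+2j\ne\Gamma$, and $\Gamma+2(j-1)$ is not polar. At a generic point of $\Gamma+2j$, the first equation of \eqref{mellin} shows that $\hat a$ is holomorphic. The second then shows that $\hat u$ is holomorphic, a contradiction. Thus all poles lie on the lines $\{s=l\}$. In particular, $\hat u|_{\omega=0}$ has poles only at integers.

\emph{Step 4: the static limit.} At $\omega=0$ we have $A=0$ and $\phi=v$, with $v$ as in \eqref{static}. Near the origin, $v$ is harmonic in $C_\alpha$ and satisfies the Neumann condition. Expand it in the Neumann eigenfunctions of the cap $\{\theta<\alpha\}$. Each nonzero term, homogeneous of degree $s$, gives a pole of some $\hat u$ at $s$. By Lemma~\ref{L:rho}(3), only the constant term has integer degree. So $v$ equals a constant in $C_\alpha$ near the origin. Outside the cone, $v$ minus this constant is harmonic with zero boundary values. The Dirichlet exponents of the complementary cap are not integers either, so this function vanishes near the origin.
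\end{proof}

\section{Unique recovery results}

Let $S_j=(B_j,D_j,\epsilon_j,\sigma_j)$, $j=1,2$, be scatterers. Assume that, for one pair $(d,p)$,
\begin{equation}\label{data}
E_1^\infty(\hat x,\omega;d,p)=E_2^\infty(\hat x,\omega;d,p)\qquad(\hat x\in\mathbb S^2,\ \omega\in I).
\end{equation}
By Rellich's lemma and Lemma~\ref{L:low}, $E_1=E_2$ outside a ball for all real $\omega$ outside a discrete set, including $\omega=0$. We also have $\ov{E(\omega;d,p)}=E(-\omega;d,\ov p)$. Hence \eqref{data} holds for $\ov p$ as well. If $p$ is elliptic, it therefore holds for every polarisation perpendicular to $d$.

\subsection{Recovery of the obstacle}
The obstacle is recovered by the magnetostatic argument of \cite{DLL}, which is unaffected by the conductivity.

\begin{thm}\label{T:obst}
If \eqref{data} holds, then $B_1=B_2$. If both scatterers are conducting bodies, then also $D_1=D_2$.
\end{thm}

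\begin{proof}
We may take $p$ real. Let $h_j$ be as in Lemma~\ref{L:low}(3), and let $G$ be the unbounded component of $\R^3\setminus\ov{B_1\cup B_2}$. Then $\nabla h_1=\nabla h_2$ on $\ov G$. If $B_1\ne B_2$, we may assume that $B^*=\R^3\setminus(\ov G\cup\ov{B_1})$ is nonempty. Its boundary lies in $\p B_1\cup(\p G\cap\p B_2)$. So $B^*$ has finite perimeter, and $\p_\nu h_1=0$ almost everywhere on its reduced boundary. The Gauss--Green formula gives $\nabla h_1=0$ in $B^*$. By analyticity $h_1$ is constant, contrary to $d\times p\neq0$.

For conducting bodies, let $u_j$ be as in Lemma~\ref{L:low}(2), and now let $G$ be the unbounded component of $\R^3\setminus\ov{D_1\cup D_2}$. The $u_j$ are continuous and agree on $\ov G$, so $u_1$ takes at most two values on $\p G$. Each component $T$ of $\R^3\setminus G$ has connected boundary, so $u_1$ equals a constant $c$ on $\p T$. The function $(u_1-c)\mathbf 1_T$ is an admissible test function in Lemma~\ref{L:low}(2) for $S_1$. Hence $\nabla u_1=0$ in the interior of $T$, and in particular in $D_2$. Since $u_1$ is analytic and nonconstant outside $\ov{D_1}$, we get $D_2\subset\ov{D_1}$. By symmetry, $D_1=D_2$.
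\end{proof}

\subsection{Recovery of the surrounding medium}
We use the following result of Feizmohammadi and Krupchyk.

\begin{prop}[\cite{FK}]\label{P:FK}
Let $U\subset\R^3$ be a smooth bounded domain, $x_0\in\p U$ and $f\in L^1(U)$. Let $q_1,q_2\in C^\infty(\ov U)$ be such that $0$ is not a Dirichlet eigenvalue of $-\Delta+q_j$. Suppose that, for some compact $T\subset\ov U\setminus\{x_0\}$,
\begin{equation}\label{FK}
\Big|\int_Ufw_1w_2\Big|\le C\big(\|w_1\|_{C(T)}\|w_2\|_{C(\ov U)}+\|w_1\|_{C(\ov U)}\|w_2\|_{C(T)}\big)
\end{equation}
for all $w_j\in C^\infty(\ov U)$ with $(-\Delta+q_j)w_j=0$. Then $f=0$ near $x_0$.
\end{prop}

This is \cite[Proposition 2.1]{FK} in the form in which it is proved there. A Kelvin transform makes $x_0=0$ and $x_1<0$ on $\ov U\setminus\{0\}$. Their hypothesis serves only to obtain their inequality (2.4), which is \eqref{FK} with $T$ a part of the boundary. Their exponential estimate (2.16) follows from \eqref{FK} using only that $\max_Tx_1<0$. Their Sections 2.5 and 2.6 deduce the conclusion from (2.16).

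Our obstacle is not grounded, so we need a variant of the local uniqueness theorem. A solution of $\nabla\cdot a\nabla u=0$, smooth up to the boundary, is called \emph{floating} if it is constant on each component of $\p B$ and has zero flux through it.

\begin{lem}\label{L:float}
Let $O\supset\ov B$ be a smooth bounded domain with connected boundary. Let $a_1,a_2>0$ and $g$ be smooth on $\ov O\setminus B$, with $g=0$ near $\p O$. Assume that either $g=a_1-a_2$ or $a_1=a_2$. If
\begin{equation}\label{gid}
\int g\,\nabla u_1\cdot\nabla u_2=0
\end{equation}
for all floating solutions $u_j$ of $\nabla\cdot a_j\nabla u_j=0$ in $O\setminus\ov B$, then $g=0$.
\end{lem}

\begin{proof}
Suppose that $g\ne0$. Let $O_0$ be the component of $(O\setminus\ov B)\setminus\supp g$ adjacent to $\p O$. Choose an open ball $O_1\subset O_0$ with $\ov{O_1}\subset O\setminus\ov B$ and a point $x_0\in\p O_1\cap\supp g$. Put $U=O\setminus\ov{B\cup O_1}$.

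We first extend \eqref{gid} to floating solutions in $U$. Given $u_1$, solve
\[
\int a_2\nabla z\cdot\nabla\psi=\int g\nabla u_1\cdot\nabla\psi
\]
with $z$ and $\psi$ in $H^1(O)$ and constant on the components of $B$. Taking $\psi=u_2$ shows that $z$ is constant on $\p O$. Also $\p_\nu z=0$ there, so $z$ is constant in $O_0$ by unique continuation. We take the constant to be $0$. Testing with an $H^1$ extension of a floating solution $u_2$ in $U$ now gives \eqref{gid} for that $u_2$. Exchanging the roles of the indices does the same for $u_1$.

Let $q_j=a_j^{-1/2}\Delta a_j^{1/2}$ and $\tilde w_j=a_j^{1/2}u_j$. Put $f=q_1-q_2$ in the first case, and $f=a_1^{-1}\nabla\cdot a_1\nabla(g/a_1)$ in the second. The function $g$ vanishes to infinite order on $\p U\setminus\p B$. We apply Green's formula, using $\nabla\cdot a_1\nabla(u_1u_2)=2a_1\nabla u_1\cdot\nabla u_2$ in the second case. By \eqref{gid}, $\int_Uf\tilde w_1\tilde w_2$ reduces to an integral over $\p B$ that is bilinear in the Cauchy data of $u_1$ and $u_2$. Let $T$ be a thin closed collar of $\p B$. As $u_j$ is locally constant on $\p B$, boundary regularity gives
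\[
\Big|\int_Uf\tilde w_1\tilde w_2\Big|\le C\|\tilde w_1\|_{C(T)}\|\tilde w_2\|_{C(T)} .
\]

Now let $w_j$ be any smooth solutions of $(-\Delta+q_j)w_j=0$ in $\ov U$. Let $u_j$ be the floating solutions with $\tilde w_j=w_j$ on $\p U\setminus\p B$. By interior estimates, the fluxes of $a_j^{-1/2}w_j$ through the components of $\p B$ are $O(\|w_j\|_{C(T)})$. The capacitance matrix is invertible, so the constants $u_j|_{\p B}$ obey the same bound. The maximum principle then gives $\|w_j-\tilde w_j\|_{C(\ov U)}\le C\|w_j\|_{C(T)}$, and \eqref{FK} follows.

By Proposition~\ref{P:FK}, $f=0$ near $x_0$. Hence $a_1^{1/2}-a_2^{1/2}$ in the first case, and $g/a_1$ in the second, solves a homogeneous elliptic equation near $x_0$ and vanishes in $O_1$. It therefore vanishes near $x_0$, contrary to $x_0\in\supp g$.
\end{proof}

We can now prove the main results. Recall that the angle of a pointed scatterer lies outside the countable set $\mc E$, and that $\mc N(S_1)$ has measure zero and depends only on $S_1$.

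\begin{thm}\label{T:body}
Let $S_1$ be a pointed conducting body, and let $S_2$ be any conducting body. If \eqref{data} holds for one direction $d\notin\mc N(S_1)$ and one elliptic polarisation $p$, then
\[
B_1=B_2,\qquad D_1=D_2,\qquad \epsilon_1=\epsilon_2,\qquad \sigma_1=\sigma_2 .
\]
\end{thm}

\begin{thm}\label{T:probe}
Let $S_1$ and $S_2$ have the same conducting region $D$, filled with the material $(\epsilon_*,\sigma_*)$, and let $S_1$ be pointed. Let $O$ be an open ball with $\ov O\cap\ov D=\emptyset$. Suppose that $\ov{B_j}\subset O$ and that $\epsilon_j=1$ outside $D$ and a compact subset of $O$. If \eqref{data} holds for one direction $d\notin\mc N(S_1)$ and one elliptic polarisation $p$, then $B_1=B_2$ and $\epsilon_1=\epsilon_2$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{T:body} and \ref{T:probe}]
By Theorem~\ref{T:obst}, $B_1=B_2=:B$ and $D_1=D_2=:D$. We choose domains $O'\Subset O$, an auxiliary scatterer $S'$ and coefficients $a_j$ as follows.

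For Theorem~\ref{T:body}, let $O'\Subset O\Subset D$ be smooth inner approximations of $D$, with connected boundaries and connected shells between them. We take them so close to $D$ that $\ov B\subset O'$ and both media are homogeneous in $D$ outside a compact subset of $O'$. Let $S'$ be the conducting body obtained by restricting $S_2$ to $O$, and put $a_j=\sigma_j$.

For Theorem~\ref{T:probe}, let $O'$ be a slightly smaller ball than $O$. Let $S'$ be $S_2$ with $D$ removed, and put $a_j=\epsilon_j$.

In both cases, unique continuation shows that $E_1=E_2$ near $\ov O\setminus O'$ for all $\omega\in I$ and all polarisations. In the first case this uses the vanishing of the Cauchy data of $E_1-E_2$ on the smooth part of $\p D$.

Let $u_2$ be a floating solution for $a_2$ in $O\setminus\ov B$. Take $\zeta\in C_c^\infty(O)$ equal to $1$ near $\ov{O'}$. The total flux of $u_2$ is zero, so there is a field $F'\in C_c^\infty(O\setminus\ov{O'})$ with $\nabla\cdot F'=-\Delta(\zeta u_2)$ in the connected shell $O\setminus\ov{O'}$. Let $W$ be the field generated by $F'$ in $S'$. Since $S'$ has no tip, $W$ is meromorphic on all of $\mc D$ by Lemma~\ref{L:cont}. By \eqref{static}, $W|_{\omega=0}=\nabla u_2$ in $O'\setminus\ov B$.

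In $O'\setminus\ov B$, the field $W$ solves the homogeneous system of $S_2$, while
\[
(\nabla\times\nabla\times{}-\omega^2\gamma_2)(E_1-E_2)=\omega^2(\gamma_1-\gamma_2)E_1 .
\]
Integration by parts gives $\int(\gamma_1-\gamma_2)W\cdot E_1=0$. Therefore
\[
F=\gamma_1^{-1}(\gamma_1-\gamma_2)W
\]
satisfies the hypotheses of Theorem~\ref{T:key} for $S_1$, and $F|_{\omega=0}=a_1^{-1}(a_1-a_2)\nabla u_2$.

By that theorem, the static potential $v$ generated by $F$ is constant near the tip. By analyticity it is constant near $\ov O\setminus O'$. Let $u_1$ be any floating solution for $a_1$. Taking $\psi=\zeta u_1$ in \eqref{static} yields
\[
\int(a_1-a_2)\nabla u_2\cdot\nabla u_1=-\int_{O}a_1\nabla v\cdot\nabla u_1=0 .
\]
Lemma~\ref{L:float} gives $a_1=a_2$. This proves Theorem~\ref{T:probe}, and it shows that $\sigma_1=\sigma_2$ in Theorem~\ref{T:body}.

In the latter case we now have $\gamma_1-\gamma_2=\epsilon_1-\epsilon_2$. Hence $\omega^{-1}F$ is also holomorphic at $\omega=0$, with value $-i\sigma_1^{-1}(\epsilon_1-\epsilon_2)\nabla u_2$. Applying the same argument to $\omega^{-1}F$ gives
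\[
\int(\epsilon_1-\epsilon_2)\nabla u_1\cdot\nabla u_2=0
\]
for all floating solutions $u_1,u_2$ for $\sigma_1$. The second case of Lemma~\ref{L:float} shows that $\epsilon_1=\epsilon_2$.
\end{proof}

In Theorem~\ref{T:probe}, the body $D$ may be arbitrarily small, and \eqref{exposed} is met by pointing its tip away from $O$. One and the same body then serves for all smooth lossless media in $O$. In both theorems, the elliptic wave can be replaced by two linearly polarised waves with the same direction, and the far field can be replaced by the electric field on any open set outside a ball containing the scatterers. The proofs rely on analytic continuation and give no stability estimate.

\end{document}
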